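\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\thh}{\widehat\theta}
\newcommand{\thc}{\widehat\theta^{\,c}}
\newcommand{\tht}{\widetilde\theta}
\newcommand{\tat}{\widetilde\tau}

\title{Maximum-likelihood and variational estimators in the Stochastic Block Model below the logarithmic degree}
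\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{stochastic block model} with $n$ vertices, the maximum-likelihood and variational estimators are known to be asymptotically normal when the average degree grows faster than $\log n$. We study smaller degrees, for \emph{directed} and \emph{undirected} graphs. The maximum-likelihood estimator is shown to be asymptotically normal and efficient as soon as the degree exceeds a constant. It is equivalent to the estimator computed from the true labels if and only if the degree diverges. If the classes have different expected degrees, it is $\sqrt n$-consistent at every positive degree. The variational estimator remains efficient down to one quarter of the exact recovery threshold. The constant $1/4$ cannot be improved in general, and at constant degree this estimator can be inconsistent.
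\end{abstract}

\section{Introduction}

The \emph{stochastic block model} (SBM) of Holland et al.\ \cite{HLL} describes a graph whose vertices belong to $Q$ hidden classes. Its parameters are the class proportions $\alpha$ and the matrix $\pi$ of connection probabilities. The likelihood is a sum over $Q^n$ label vectors, which led Daudin et al.\ \cite{DPR} to maximize a variational lower bound instead. There are thus two estimators to analyze, the \emph{maximum-likelihood estimator} (MLE) and the \emph{variational estimator} (VE).

Celisse, Daudin and Pierre \cite{CDP} proved that in dense graphs both are consistent for $\pi$, and also for $\alpha$ under an assumption on the rate at which $\pi$ is estimated. The strongest subsequent result we know of is due to Bickel, Choi, Chang and Zhang \cite{BCCZ}. Write $\pi=\rho_nS$, so that $d=n\rho_n$ is the order of the average degree. If $d/\log n\to\infty$, they obtain that both estimators are asymptotically equivalent to the \emph{oracle estimator}, which is computed from the true labels. Extensions to latent block models and to sampled graphs can be found in \cite{BKM,MT}.

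These proofs use the fact that \emph{all} labels can be recovered, which is false when $d$ is below a multiple of $\log n$ \cite{AS}. In that range, most of the theory concerns the labels. When $d\to\infty$, profile likelihood recovers almost all of them \cite{CL}, and variational iterations reach the optimal misclassification exponent \cite{ZZ,LWY}. The accompanying bound of Liu, Wang and Yue \cite{LWY} on the relative error in $\pi$ is $O_\P(d^{-1/2})$, whereas the oracle rate is $(nd)^{-1/2}$. Moment estimators for sparse graphs are studied in \cite{BCL,MNS}. Numerically, the variational approximation has been found overconfident on sparse graphs \cite{ZKRZ}.

\medskip
This paper shows that the two estimators behave differently below the logarithmic degree.
\begin{enumerate}
\item The MLE needs \emph{no growth condition on the degree}. If $d\ge d_0$, a constant, it converges at the oracle rate. Unless the parameter is invariant under a permutation of the classes, it is also asymptotically normal and efficient, and it is equivalent to the oracle estimator if and only if $d\to\infty$ (Theorem~\ref{thm.mle}).
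\item Under the identifiability condition of \cite{CDP}, the MLE over a compact parameter set is $\sqrt n$-consistent for \emph{every} constant $d>0$ (Theorem~\ref{thm.small}).
\item The VE has a bias of order at most $e^{-(2-o(1))Dd}$, where $D$ is the Chernoff--Hellinger constant and $Dd=\log n$ is the exact recovery threshold. It is therefore equivalent to the oracle estimator above $Dd=\frac14\log n$ (Theorem~\ref{thm.ve}). An example shows that this threshold is sharp (Theorem~\ref{thm.sharp}).
\end{enumerate}

The main step is to bound the \emph{a posteriori} cumulants of the sufficient statistics when as many as a positive fraction of the labels remain uncertain. The tools come from statistical mechanics. We use a Peierls estimate, the exchange of independent copies along clusters of disagreement (as in \cite{vdB}), and the representation of cumulants by roots of unity (see \cite{Syl}). In SBM the absent edges couple all clusters together, and we handle this coupling by Lindeberg's replacement method. The passage from a quadratic expansion of the likelihood to a Gaussian limit, and the use of tests to obtain rates, are due to Le Cam (see \cite{LY}).

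Section~\ref{sec.model} sets out the model and the assumptions. The MLE is studied in Section~\ref{sec.mle} and the VE in Section~\ref{sec.ve}. Section~\ref{sec.conclusion} lists what remains open, and the longer proofs are in the appendices.

\section{Model definition and assumptions}\label{sec.model}

\subsection{Stochastic Block Model}

The number $Q\ge2$ of classes is fixed and known. The labels $Z_1,\dots,Z_n$ are independent with law $\alpha$. A \emph{dyad} is a pair of distinct vertices, ordered in the directed model and unordered in the undirected one, where $\pi$ is symmetric. Given $Z$, the edge indicators $X_{ij}$ of the dyads are independent Bernoulli variables with means $\pi_{Z_iZ_j}$. Only $X$ is observed.

For a label vector $z$, let $N_q(z)$ be the size of class $q$. Let $M_{ql}(z)$ and $O_{ql}(z)$ be the numbers of dyads and of edges with labels $(q,l)$, the pair $(q,l)$ being unordered in the undirected model. The conditional, complete and observed log-likelihoods of $\theta=(\alpha,\pi)$ are
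\begin{gather*}
\L_1(z,\pi)=\sum_{(q,l)}\bigl[O_{ql}\log\pi_{ql}+(M_{ql}-O_{ql})\log(1-\pi_{ql})\bigr],\\
\L_c(z,\theta)=\L_1(z,\pi)+\sum_qN_q\log\alpha_q,\qquad
\L_2(\theta)=\log\sum_z e^{\L_c(z,\theta)}.
\end{gather*}
In the interior of the parameter space we identify $\theta$ with its natural coordinates $(\varpi,\nu)$, given by
\[
\varpi_q=\log(\alpha_q/\alpha_Q)\quad(q<Q),\qquad \nu_{ql}=\log\bigl(\pi_{ql}/(1-\pi_{ql})\bigr).
\]
Differences and derivatives refer to these coordinates, so an error in $\nu$ is a \emph{relative} error in $\pi$. A permutation $\sigma$ of the classes maps $\theta$ to $\theta^\sigma$ and leaves $\L_2$ unchanged. Statements about estimators are understood up to such label switching.

\subsection{Assumptions}

The true parameter is $\theta^*=(\alpha^*,\pi^*)$, where $\pi^*=\rho_nS$ and $(\alpha^*,S)$ does not depend on $n$. We put $d=n\rho_n$ and write $\rho$ for $\rho_n$. The first two assumptions hold throughout.
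\begin{itemize}
\item[\bf(A1)] If $q\ne q'$, then $S_{ql}\ne S_{q'l}$ or $S_{lq}\ne S_{lq'}$ for some $l$.
\item[\bf(A2)] All $\alpha^*_q$ and $S_{ql}$ are positive, and $\pi^*_{ql}\le1-\zeta$ for a fixed $\zeta>0$.
\end{itemize}
Without (A1), two classes could be merged. Assumption (A2) keeps $\theta^*$ off the boundary, as in \cite{BCCZ}; the values $0$ and $1$ allowed in \cite{CDP} are not covered. The next two assumptions are used only where stated.
\begin{itemize}
\item[\bf(A3)] No permutation other than the identity leaves $(\alpha^*,S)$ unchanged.
\item[\bf(A4)] The $Q$ vectors $\bigl((S\alpha^*)_q,(S^t\alpha^*)_q\bigr)$ are distinct.
\end{itemize}
Assumption (A4) follows from the identifiability condition of \cite[Theorem 2.1]{CDP}, namely that $S\alpha^*$ has distinct coordinates. It implies (A1) and (A3).

\subsection{The oracle estimator and some notation}

The oracle estimator $\thc$ is given by $\widehat\alpha^c_q=N_q(Z)/n$ and $\widehat\pi^c_{ql}=O_{ql}(Z)/M_{ql}(Z)$. Let $\Gamma$ be the diagonal matrix with entries $n$ for $\varpi$ and $nd$ for $\nu$. Let $I_n$ and $I_n^c$ be the Fisher informations of $X$ and of $(X,Z)$ at $\theta^*$. For $d$ bounded below, $I^c_n$ is of the order of $\Gamma$, and the central limit theorem gives
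\begin{equation}\label{eq.oracle}
(I^c_n)^{1/2}(\thc-\theta^*)=(I_n^c)^{-1/2}\nabla\L_c(Z,\theta^*)+o_\P(1)\ \Rightarrow\ \mathcal N(0,\mathrm{Id}).
\end{equation}

Put $\psi_t(x,y)=(1-t)x+ty-x^{1-t}y^t$ and
\[
D_t(q,q')=\sum_l\alpha^*_l\bigl[\psi_t(S_{ql},S_{q'l})+\psi_t(S_{lq},S_{lq'})\bigr],\qquad
D=\min_{q\ne q'}\max_{0\le t\le1}D_t(q,q'),
\]
where the second term in the bracket is omitted in the undirected model. By (A1), $D_t(q,q')>0$ for $0<t<1$ and $q\neq q'$. In the undirected model the exact recovery threshold is $Dd=\log n$ \cite{AS}.

We write $z^*$ for the value of $Z$, and $P^*$, $\E^*$ for probability and expectation given $Z=z^*$. We call $z^*$ \emph{typical} if $|N(z^*)/n-\alpha^*|_\infty\le n^{-1/4}$. This fails with probability at most $2Qe^{-2\sqrt n}$. Statements under $P^*$ are uniform over typical $z^*$, and $n$ is always taken large.

The notation $i\sim j$ means that an edge joins $i$ and $j$ in at least one direction. Connectedness refers to this relation. Let $m_i$ be $d$ plus the number of edges incident to $i$. For a set $A$ of vertices, $m(A)=\sum_{i\in A}m_i$, and $X(A)$ is the number of edges inside $A$. The positive constants $c,C$ may change from line to line. They do not depend on $n$ or $d$, except that they may depend on the bounds on $d$ in arguments where $d$ is assumed bounded.

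\section{Maximum-likelihood estimation of SBM parameters}\label{sec.mle}

\subsection{Asymptotics of the \emph{a posteriori} distribution}

Let $\|z-z^*\|_0$ be the Hamming distance. For small $\delta,\eta>0$, set
\[
\B_\delta=\{z:\|z-z^*\|_0\le\delta n\},\qquad U=\{\theta:|\theta-\theta^*|_\infty\le\eta\},\qquad
\L^\circ(\theta)=\log\sum_{z\in\B_\delta}e^{\L_c(z,\theta)}.
\]
We always take $\delta<\min_q\alpha_q^*/2$. We take $\eta$ so small that $\theta$ and $\theta^\sigma$ can both lie in $U$ only if $\sigma$ fixes $\theta^*$. Let $\mu_\theta(z)=e^{\L_c(z,\theta)-\L^\circ(\theta)}$ be the \emph{a posteriori} distribution restricted to $\B_\delta$. Its mean, variance and third cumulant are denoted by $\langle\cdot\rangle_\theta$, $\Var_\theta$ and $\kappa_{3,\theta}$. Finally, let $T=(N_q,O_{ql},\rho M_{ql})_{q,l}$.

\begin{thm}\label{thm.post}
There exist $\delta,\eta,c,C,d_0>0$ such that, if $d\ge d_0$, the following hold with $P^*$-probability tending to one. Here $\epsilon_n=e^{-cd}+n^{-1/4}$.
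\begin{itemize}
\item[(a)] For every $\theta$,
\[
e^{\L_2(\theta)}\le\sum_{\sigma:\,\theta^\sigma\in U}e^{\L^\circ(\theta^\sigma)}+e^{-cn}e^{\L^\circ(\theta^*)}.
\]
\item[(b)] For every $\theta\in U$ and every $Y=b^tT$ with $|b|\le1$,
\[
\langle\|z-z^*\|_0\rangle_\theta\le Cn\epsilon_n,\qquad \Var_\theta(Y)\le Cn\epsilon_n,\qquad|\kappa_{3,\theta}(Y)|\le Cn.
\]
\end{itemize}
\end{thm}

The two parts are proved in Appendices~\ref{app.a} and~\ref{app.b}. The variance bound replaces the degeneracy of the \emph{a posteriori} distribution used in \cite{CDP,BCCZ}. The uncertain labels may number far more than $\sqrt n$, but their effects on $T$ add up like independent errors.

\subsection{Asymptotic normality of the MLE}

Let $\thh$ maximize $\L_2$ over all $\alpha$ in the simplex and all $\pi$ with entries in $[0,1]$.

\begin{thm}\label{thm.mle}
There is a constant $d_0=d_0(\alpha^*,S,\zeta)$ such that, for every sequence $(\rho_n)$ with $d\ge d_0$, the following hold.
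\begin{itemize}
\item[(i)] $\Gamma^{1/2}(\thh-\theta^*)=O_\P(1)$.
\item[(ii)] Assume \textup{(A3)} and put $\Delta=I_n^{-1/2}\nabla\L_2(\theta^*)$. Then, uniformly for bounded $u$,
\[
\L_2(\theta^*+I_n^{-1/2}u)-\L_2(\theta^*)=u^t\Delta-\tfrac12|u|^2+o_\P(1),
\]
and
\[
I_n^{1/2}(\thh-\theta^*)=\Delta+o_\P(1)\ \Rightarrow\ \mathcal N(0,\mathrm{Id}).
\]
Moreover $\bigl(1-Ce^{-cd}-o(1)\bigr)I^c_n\le I_n\le I_n^c$.
\item[(iii)] Assume \textup{(A3)}. Then $\Gamma^{1/2}(\thh-\thc)\to0$ in probability if and only if $d\to\infty$.
\end{itemize}
\end{thm}

By (ii), the model is locally asymptotically normal, the MLE is efficient, and the likelihood ratio statistic has its usual $\chi^2$ limit.

Some lower bound on $d$ is needed even in (i). For two equal classes with connection probabilities $a/n$ and $b/n$, no estimator of $(a,b)$ is consistent in the region $(a-b)^2<2(a+b)$ \cite{MNS}.

Assumption (A3) is not stated in \cite{BCCZ}, but it matters for the MLE even in dense graphs. If a transposition fixes $\theta^*$, the likelihood near $\theta^*$ is asymptotically the sum of two Gaussian bumps, centered at $\thc$ and at its mirror image. With nonvanishing probability they are so close that their sum is maximal at the midpoint.

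\begin{proof}[Proof of Theorem~\ref{thm.mle}]
Put $\ell(u)=\L_2(\theta^*+\Gamma^{-1/2}u)$ and define $\ell^\circ$ likewise. We work on the event of Theorem~\ref{thm.post}.

\smallskip\noindent\emph{Step 1: the rate.}
Differentiating twice gives Louis' identity \cite{Louis},
\begin{equation}\label{eq.louis}
\nabla^2\L^\circ(\theta)=\langle\nabla^2\L_c\rangle_\theta+\Cov_\theta(\nabla\L_c).
\end{equation}
The matrix $-\nabla^2\L_c$ has diagonal blocks $n(\alpha_q\1_{q=l}-\alpha_q\alpha_l)_{q,l<Q}$ and $\diag(M_{ql}\pi_{ql}(1-\pi_{ql}))$. It therefore lies between $c\Gamma$ and $C\Gamma$ on $\B_\delta\times U$. Up to terms free of $z$, the derivatives of $\L_c$ are linear combinations of $T$ with bounded coefficients. Hence the covariance in \eqref{eq.louis} is at most $Cn\epsilon_n$. For $d_0$ large, this gives
\begin{equation}\label{eq.concave}
c\,\mathrm{Id}\le-\nabla^2\ell^\circ\le C\,\mathrm{Id}\qquad\text{on }\Gamma^{1/2}(U-\theta^*).
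\end{equation}

Theorem~\ref{thm.post}(a) gives $\ell(0)\le\ell^\circ(0)+\log(Q!+1)$. Also $\ell^\circ\le\ell$ and $\E e^{\ell(u)-\ell(0)}=1$. So for fixed $u$, the difference $\ell^\circ(u)-\ell^\circ(0)$ is bounded above in probability. Taking for $u$ the basis vectors and their opposites, we deduce from \eqref{eq.concave} that $\nabla\ell^\circ(0)=O_\P(1)$.

Since $\L_2(\thh)\ge\L^\circ(\theta^*)$, Theorem~\ref{thm.post}(a) provides a relabeling for which $\thh\in U$ and $\L^\circ(\thh)\ge\L^\circ(\theta^*)-\log(2Q!)$. Then (i) follows from \eqref{eq.concave}.

\smallskip\noindent\emph{Step 2: a deterministic quadratic term.}
Assume (A3) from now on. For $\theta\in U$, the sum in Theorem~\ref{thm.post}(a) has a single term. For $|u|\le n^{1/3}$ we have $\ell^\circ(u)\ge\ell^\circ(0)-O_\P(n^{2/3})$. Hence
\begin{equation}\label{eq.same}
\sup_{|u|\le n^{1/3}}|\ell(u)-\ell^\circ(u)|=o_\P(1).
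\end{equation}
We claim that there are deterministic matrices $H_n$ such that $\nabla^2\ell^\circ(u)=-H_n+o_\P(1)$, uniformly for bounded $u$. By passing to subsequences, we may assume that $d\to\infty$ or that $d$ is bounded.

If $d\to\infty$, then $\epsilon_n\to0$ and $\langle M_{ql}\rangle_\theta=\E M_{ql}(Z)+o(n^2)$. By \eqref{eq.louis}, the claim holds with $H_n=\Gamma^{-1/2}I_n^c\Gamma^{-1/2}$.

Suppose that $d$ is bounded. In any fixed direction,
\[
\partial^3\L^\circ=\langle\partial^3\L_c\rangle_\theta+3\Cov_\theta(\partial^2\L_c,\partial\L_c)+\kappa_{3,\theta}(\partial\L_c)=O(n)
\]
on $U$. So the third derivatives of $\ell^\circ$ are $O(n^{-1/2})$. For a unit vector $v$ and $s=n^{1/3}$, Taylor's formula and \eqref{eq.same} give
\begin{equation}\label{eq.diff}
v^t\nabla^2\ell^\circ(0)v=s^{-2}\bigl[\ell(sv)+\ell(-sv)-2\ell(0)\bigr]+o_\P(1).
\end{equation}
Adding one edge changes $\L_2(\theta)$ by $\log\rho+O(1)$ for every $\theta\in U$. It thus changes the bracket by $O(1)$. Now write $X_{ij}=\1\{V_{ij}\le\pi^*_{Z_iZ_j}\}$ with independent uniform variables $V_{ij}$. Resampling one $Z_i$ changes a number of edges with bounded second moment. Resampling one $V_{ij}$ changes an edge with probability $O(1/n)$. By the Efron--Stein inequality (see \cite{BLM}), the bracket has variance $O(n)$. The right side of \eqref{eq.diff} is therefore a deterministic number plus $o_\P(1)$. Polarization and the bound on the third derivatives prove the claim.

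\smallskip\noindent\emph{Step 3: normality.}
Let $\Delta_n^c=\Gamma^{-1/2}\nabla\L_c(Z,\theta^*)$ and $\Delta_n=\nabla\ell(0)=\E[\Delta^c_n\mid X]$. Both have bounded fourth moments. By Theorem~\ref{thm.post}(a), the \emph{a posteriori} distribution at $\theta^*$ gives mass at most $e^{-cn}$ to the complement of $\B_\delta$. Since $|\Delta_n^c|$ is at most polynomial in $n$, it follows that
\begin{equation}\label{eq.missing}
\Delta_n=\nabla\ell^\circ(0)+o(1),\qquad \|\Cov(\Delta_n^c\mid X)\|\le C\epsilon_n+o(1)
\end{equation}
with probability tending to one. Thus, uniformly for bounded $u$,
\begin{equation}\label{eq.laq}
\ell(u)-\ell(0)=u^t\Delta_n-\tfrac12u^tH_nu+o_\P(1).
\end{equation}
Take a subsequence along which $H_n\to H$, which is positive definite by \eqref{eq.concave}, and $\Delta_n\Rightarrow\Delta_\infty$. By Jensen's inequality, the second moment of $e^{\ell(u)-\ell(0)}$ is at most that of the complete likelihood ratio. The latter is at most $(1+C_u/n)^n(1+C_u/n^2)^{n^2}$. By uniform integrability,
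\[
\E\exp(u^t\Delta_\infty-\tfrac12u^tHu)=1\qquad\text{for all }u,
\]
that is, $\Delta_\infty\sim\mathcal N(0,H)$. The fourth moment bound then gives $\Gamma^{-1/2}I_n\Gamma^{-1/2}=\Cov(\Delta_n)\to H$. By (i) and \eqref{eq.laq}, $\Gamma^{1/2}(\thh-\theta^*)=H^{-1}\Delta_n+o_\P(1)$. Finally,
\begin{equation}\label{eq.loss}
\Gamma^{-1/2}(I^c_n-I_n)\Gamma^{-1/2}=\E\Cov(\Delta^c_n\mid X),
\end{equation}
and this matrix has norm at most $C\epsilon_n+o(1)$ by \eqref{eq.missing} and uniform integrability. This proves (ii).

\smallskip\noindent\emph{Step 4: comparison with the oracle.}
If $d\to\infty$, then \eqref{eq.loss} tends to zero, and so does its trace $\E|\Delta^c_n-\Delta_n|^2$. The equivalence follows from (ii) and \eqref{eq.oracle}.

For the converse we use the following identity. Let $G=\sum_iG_i(X,Z)$, where $\E[G_i\mid X,(Z_j)_{j\ne i}]=0$. Let $G^{(i)}$ be $G$ with $Z_i$ replaced by $1$ and $X$ unchanged. Then
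\begin{equation}\label{eq.stein}
\E G^2=\sum_i\E\bigl[G_i\,(G-G^{(i)})\bigr].
\end{equation}
Let $d$ be bounded along a subsequence. Put $p_i=\P(Z_i=1\mid X,(Z_j)_{j\ne i})$ and
\[
G_i=\1\{i\text{ is isolated}\}\,(\1\{Z_i=1\}-p_i).
\]
For isolated $i$ we have $c\le p_i\le1-c$, and changing another label changes $p_i$ by $O(1/n)$. So \eqref{eq.stein} gives $\E G^2\le Cn$. On the other hand, $\E[G\mid X]=0$ and
\[
\E[N_1(Z)G]=\E\sum_{i\text{ isolated}}p_i(1-p_i)\ge cn.
\]
By the Cauchy--Schwarz inequality, $\E\Var(N_1(Z)\mid X)\ge cn$. The first diagonal entry of \eqref{eq.loss} therefore stays away from zero. Along a further subsequence the two estimators have different Gaussian limits, so they are not equivalent.
\end{proof}

\subsection{Consistency at every positive degree}

Under (A4), the threshold $d_0$ disappears from the statement on the rate. As in \cite{CDP}, we truncate the parameter space. Let
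\[
\Theta_\gamma=\{\theta:\alpha_q\ge\gamma,\ \gamma\le n\pi_{ql}\le1/\gamma\ \text{ for all }q,l\}.
\]

\begin{thm}\label{thm.small}
Assume \textup{(A4)}, and that $\theta^*\in\Theta_\gamma$ for a fixed $\gamma>0$ and all large $n$. Then every maximizer $\thh$ of $\L_2$ over $\Theta_\gamma$ satisfies $\thh-\theta^*=O_\P(n^{-1/2})$.
\end{thm}

The proof is in Appendix~\ref{app.c}. The theorem applies even when the graph has no giant component.

\section{Variational estimators of SBM parameters}\label{sec.ve}

\subsection{Variational approximation}

Let $\tau=\prod_i\tau_i$ be a product distribution on label vectors, and write $F(\tau)$ for the mean of a function $F(z)$ under $\tau$. The variational criterion of \cite{DPR} is
\[
\J(\tau,\theta)=\L_c(\tau,\theta)-\sum_{i,q}\tau_{iq}\log\tau_{iq}.
\]
Let $(\tat,\tht)$ be any global maximizer over $\tau$ and the whole parameter space. Maximization in $\theta$ gives
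\begin{equation}\label{eq.mstep}
\widetilde\alpha_q=N_q(\tat)/n,\qquad \widetilde\pi_{ql}=O_{ql}(\tat)/M_{ql}(\tat).
\end{equation}

\subsection{The threshold for efficiency of the variational estimators}

A fraction of about $e^{-Dd}$ of the vertices have an uncertain label. A product distribution treats an uncertain vertex correctly if the labels of its neighbors are certain. The leading error comes from \emph{adjacent pairs} of uncertain vertices, which explains the exponent $2Dd$ below. Assumption (A3) is not needed in this section.

\begin{thm}\label{thm.ve}
For every $\varepsilon>0$ there is $d_1$ such that, if $d\ge d_1$ and $n$ is large, then with probability at least $1-\varepsilon$,
\[
|\tht-\thc|_\infty\le e^{-(2D-\varepsilon)d}+\varepsilon\,(nd)^{-1/2}.
\]
\end{thm}

The proof is in Appendix~\ref{app.d}. Together with \eqref{eq.oracle}, the theorem immediately gives the following.

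\begin{cor}\label{cor.ve}
If $d\to\infty$, the VE of both $\alpha$ and $\pi$ is consistent. If $\liminf Dd/\log n>1/4$, then $\Gamma^{1/2}(\tht-\thc)\to0$ in probability and $(I^c_n)^{1/2}(\tht-\theta^*)\Rightarrow\mathcal N(0,\mathrm{Id})$.
\end{cor}

Neither condition can be weakened in general. Consider the undirected \emph{affiliation model} given by
\begin{equation}\label{eq.affil}
Q=2,\qquad\alpha^*=(\tfrac12,\tfrac12),\qquad S_{11}=S_{22}=e^\beta,\qquad S_{12}=e^{-\beta},
\end{equation}
for which $D=\cosh\beta-1$. The VE is still computed in the full model.

\begin{thm}\label{thm.sharp}
There is $\beta_0>0$ with the following property. For $0<\beta\le\beta_0$ and $\varepsilon>0$, there are $c,d_1>0$ such that, if $d\ge d_1$ and $\limsup Dd/\log n<1/4$, then for large $n$, with probability at least $1-\varepsilon$,
\[
|\tht-\theta^*|_\infty\ge c\,d^{-1}e^{-2Dd}.
\]
\end{thm}

The proof is in Appendix~\ref{app.e}. In this model, the VE is not $\sqrt n$-consistent in the range of the theorem, and it is inconsistent at every large constant degree. By Theorem~\ref{thm.mle}(i), the MLE has the oracle rate in both cases.

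\section{Conclusion}\label{sec.conclusion}

The classical asymptotic theory of the MLE holds in SBM from a constant degree onward, and the hidden labels cost no information exactly when the degree diverges. The variational approximation does require a logarithmic degree in general. Its threshold is four times smaller than that of exact recovery.

Some questions are left open. Our constant $d_0$ is not optimized. Below it, Theorem~\ref{thm.small} gives the rate of the MLE but not its limit distribution, and we do not know whether normality holds for almost every parameter. At constant degree we normalize by $I_n$ and do not identify the limit of $I_n/n$. The lower bound for the VE is proved only in the model \eqref{eq.affil} with small $\beta$. Lastly, all results concern global maximizers and not the output of a particular algorithm.

\appendix

\section{Proof of Theorem~\ref{thm.post}(a)}\label{app.a}

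This part holds for any fixed small $\delta$ and $\eta$; their values are chosen in Appendix~\ref{app.b}. Put
\[
R(z,\pi)=\L_1(z,\pi)-\L_1(z^*,\pi^*),\qquad
\H(z,\pi)=\sum_{\text{dyads }(i,j)}\Bigl(\sqrt{\pi_{z_iz_j}}-\sqrt{\pi^*_{z^*_iz^*_j}}\Bigr)^2.
\]

\begin{lem}\label{lem.ident}
If $\kappa$ is small enough and $\H(z,\pi)\le\kappa nd$, then after a common relabeling of $z$ and $\pi$ we have $z\in\B_{C\kappa}$ and $|\nu-\nu^*|_\infty\le C\sqrt\kappa$.
\end{lem}

\begin{proof}
Let $f(q)$ be the most frequent value of $z_i$ among the vertices with $z^*_i=q$. Let $V_q=\{i:z^*_i=q,\ z_i=f(q)\}$, so that $|V_q|\ge cn$. The dyads between $V_q$ and $V_l$ show that
\[
\bigl|(\pi_{f(q)f(l)}/\rho)^{1/2}-S_{ql}^{1/2}\bigr|\le C\sqrt\kappa.
\]
By (A1), $f$ is injective when $\kappa$ is small. Relabel so that $f$ is the identity. The bound on $\nu$ follows from (A2). If $z_i\ne z_i^*$, then by (A1) the dyads between $i$ and some $V_l$ contribute at least $cn\rho=cd$ to $\H$. Hence $\|z-z^*\|_0\le C\H/d$.
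\end{proof}

\begin{lem}\label{lem.global}
For every $z$, $\E^*\sup_\pi e^{R(z,\pi)}\le(n^2+1)^{Q^2}$. Moreover, let $\kappa>0$ and $d\ge4(1+\log Q)/\kappa$. With $P^*$-probability tending to one, every $(z,\pi)$ satisfies $R\le2n\log Q$, and every $(z,\pi)$ with $\H\ge\kappa nd$ satisfies $R\le-\kappa nd/2$.
\end{lem}

\begin{proof}
Fix $z$ and a compact set of matrices $\pi$. A maximizer of $R(z,\cdot)$ over this set can be chosen as a function of $(O_{ql}(z))_{q,l}$. It then belongs to a deterministic set of at most $(n^2+1)^{Q^2}$ points. For fixed $(z,\pi)$ we have $\E^*e^R=1$. We also have $\E^*e^{R/2}\le e^{-\H/2}$, since the Hellinger affinity of two Bernoulli laws is at most $1-\frac12(\sqrt p-\sqrt{p'})^2$. Apply this to the set of all $\pi$ and to $\{\pi:\H(z,\pi)\ge\kappa nd\}$. Markov's inequality and a union bound over the $Q^n$ vectors $z$ complete the proof.
\end{proof}

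Take $\kappa$ small in terms of $\delta$ and $\eta$. We bound the terms of $\sum_ze^{\L_c(z,\theta)}$ relative to $e^{\L_c(z^*,\theta^*)}$, which is at most $e^{\L^\circ(\theta^*)}$. By Lemma~\ref{lem.global}, the terms with $\H\ge\kappa nd$ contribute at most $Q^ne^{Cn-\kappa nd/2}\le e^{-n}$ for $d_0$ large.

For any other term, Lemma~\ref{lem.ident} gives a relabeling $\sigma$ after which $z\in\B_{C\kappa}\subset\B_\delta$ and $|\nu-\nu^*|_\infty\le\eta$. If $\theta^\sigma\in U$, the term appears in $e^{\L^\circ(\theta^\sigma)}$. Otherwise the relabeled $\alpha$ is at distance at least $c\eta$ from $\alpha^*$, while $N(z)/n$ is within $C\kappa+o(1)$ of $\alpha^*$. Pinsker's inequality then gives
\[
\prod_i\alpha_{z_i}\Big/\prod_i\alpha^*_{z^*_i}\le e^{-c\eta^2n}.
\]
Uniformly in $\theta$, these last terms contribute at most $Q!\,e^{-c\eta^2n}\sum_{z\in\B_{C\kappa}}\sup_\pi e^{R(z,\pi)}$. For small $\kappa$ we have $|\B_{C\kappa}|\le e^{c\eta^2n/4}$, so this bound has exponentially small mean. Markov's inequality proves (a). \qed

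\section{Proof of Theorem~\ref{thm.post}(b)}\label{app.b}

\subsection{A Chernoff bound for sets of vertices}

Let $L_{iq}$ be the change in $\L_1(z^*,\pi^*)$ when the label of $i$ alone is set to $q$. For a forest $F$, let $|F|$ be its number of edges, and write $F\subset X$ if $i\sim j$ for every edge $\{i,j\}$ of $F$.

\begin{lem}\label{lem.chernoff}
Given $\varepsilon,K>0$, the following holds for all small enough $a,\delta>0$, with a constant $C$ depending on $K$. Let $|A|\le3\delta n$, and let $F$ be a forest on $A$. For $i\in A$, let $q_i\ne z^*_i$ and $t_i\in[0,1]$. Then
\[
\E^*\Bigl[\1_{F\subset X}\exp\Bigl(\sum_{i\in A}t_iL_{iq_i}+2a\,m(A)+KX(A)\Bigr)\Bigr]
\le(C\rho)^{|F|}\exp\Bigl(-d\sum_{i\in A}\bigl(D_{t_i}(z^*_i,q_i)-\varepsilon\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
Apart from the factor $e^{2ad|A|}$, the expectation factorizes over the dyads meeting $A$. Consider a dyad with exactly one endpoint $i$ in $A$. Let $p$ be its true edge probability and $p'$ the probability after relabeling $i$. With $t=t_i$, its factor is
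\[
e^{2a}p^{1-t}p'^{\,t}+(1-p)^{1-t}(1-p')^t\le1-\psi_t(p,p')+Ca\rho.
\]
Each class $l$ has $(\alpha_l^*+O(\delta))n$ vertices outside $A$. So the product of these factors for a given $i$ is at most $\exp(-dD_{t_i}(z_i^*,q_i)+C(a+\delta)d)$. There are at most $3\delta n|A|$ dyads inside $A$. Each gives a factor at most $1+C\rho$, and at most $C\rho$ if it is required to be an edge. In the directed model we also sum over the $2^{|F|}$ orientations of $F$. It remains to choose $a$ and $\delta$ small.
\end{proof}

We shall combine this lemma with Cayley's formula, which gives, for $d\geq1$,
\begin{equation}\label{eq.cayley}
\sum_{|A|=s}\ \sum_{F\text{ spanning tree of }A}(C\rho)^{s-1}=\binom ns s^{s-2}(C\rho)^{s-1}\le n\,(C'd)^s.
\end{equation}

\subsection{The clusters of disagreement are small}

Let $\theta\in U$, let $|A|\le3\delta n$, and let $y$ be a labeling of $A$. Let $z\in\B_\delta$ equal $y$ on $A$, and suppose that no edge joins $A$ to $\{j\notin A:z_j\ne z^*_j\}$. Let $z'\in\B_\delta$ be obtained from $z$ by restoring the true labels on $A$. We compare $\L_c(z,\theta)-\L_c(z',\theta)$ with $\sum_{i\in A}L_{iy_i}$ term by term.
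\begin{itemize}
\item A dyad joining $i\in A$ to a correctly labeled $j\notin A$ gives a discrepancy of at most $C\eta(X_{ij}+\rho)$.
\item Any other dyad meeting $A$ gives at most $C(X_{ij}+\rho)$. There are at most $C\delta n|A|$ such dyads, and only those inside $A$ can be edges.
\item The proportions $\alpha$ give at most $C|A|$.
\end{itemize}
The total is at most $KX(A)+C(\eta+\delta+1/d)m(A)$, where $K$ depends only on the model.

Let $2\varepsilon$ be the minimum of $D_t(q,q')$ over $q\ne q'$ and $t\in\{\frac16,\frac13,\frac12\}$. Take $a$ from Lemma~\ref{lem.chernoff}. Then take $\delta$, $\eta$ and $1/d_0$ so small that the lemma applies and $C(\eta+\delta+1/d)\le a$. For fixed $y$ the map $z\mapsto z'$ is injective. Hence the set of all such $z$ has $\mu_\theta$-probability at most
\begin{equation}\label{eq.peierls}
\min\Bigl\{1,\ \exp\Bigl(\sum_{i\in A}L_{iy_i}+KX(A)+a\,m(A)\Bigr)\Bigr\}.
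\end{equation}

Draw $z^0,z^1,z^2$ independently from $\mu_\theta$. Let $\D$ be the set of vertices where at least one of them differs from $z^*$, so that $|\D|\le3\delta n$. Its connected components are called \emph{clusters}. Apply \eqref{eq.peierls} to each copy, use $\min(1,x)\le x^{1/6}$, and sum over the three labelings of $A$. Each vertex of $\D$ is mislabeled in one, two or three copies. Therefore, for all $\theta\in U$,
\[
\mu_\theta^{\otimes3}(A\text{ is a union of clusters})\le\Psi(A):=Q^{3|A|}e^{KX(A)+am(A)}\prod_{i\in A}\ \sum_{q\ne z^*_i}\ \sum_{t\in\{\frac16,\frac13,\frac12\}}e^{tL_{iq}}.
\]
For $d_0$ large, Lemma~\ref{lem.chernoff} gives $\E^*[\1_{F\subset X}e^{am(A)}\Psi(A)]\le(C\rho)^{|F|}e^{-\varepsilon d|A|/2}$. Now sum over unordered families of $k$ disjoint nonempty connected sets whose union $A$ has at most $3\delta n$ vertices. Choosing a spanning tree in each set and using \eqref{eq.cayley}, we get
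\begin{equation}\label{eq.families}
\E^*\sum_{\{A_1,\dots,A_k\}}e^{am(A)}\Psi(A)\le\frac{\Lambda^k}{k!},\qquad\Lambda=ne^{-\varepsilon d/4}.
\end{equation}

Let $g(A)=\min\{1,m(A)^3/\sqrt n\}$, so that $e^{g(A)}-1\le Ce^{am(A)}/\sqrt n$. Expand the product of $1+(e^{g(A)}-1)$ over the clusters and apply \eqref{eq.families}. This gives
\[
\E^*\sup_{\theta\in U}\Bigl\langle\exp\sum_{A\text{ cluster}}g(A)\Bigr\rangle_\theta\le\exp(C\Lambda/\sqrt n)\le\exp(\sqrt n\,\epsilon_n/2),
\]
provided that $c\le\varepsilon/8$ in the definition of $\epsilon_n$ and $d_0$ is large. By \eqref{eq.families} with $k=1$, the $\E^*$-mean of the supremum over $\theta$ of the probability that some cluster has $m(A)^3>\sqrt n$ is at most $n\exp(-an^{1/6})$. Consider the event
\[
\G=\Bigl\{\sum_{A\text{ cluster}}m(A)^3\le n\epsilon_n\Bigr\}.
\]
Markov's inequality gives $\E^*\sup_\theta\mu_\theta^{\otimes3}(\G^c)\le\exp(-n^{1/4}/2)+n\exp(-an^{1/6})$. So with $P^*$-probability tending to one,
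\begin{equation}\label{eq.good}
\sup_{\theta\in U}\mu_\theta^{\otimes3}(\G^c)\le n^{-7}.
\end{equation}
On $\G$ we have $|\D|\le n\epsilon_n$. This proves the first bound in (b). For $d_0$ large it also gives $|\D|\le\delta n$ on $\G$.

\subsection{Rotating the three copies}

Let $\omega$ be a primitive cube root of unity, and put
\[
W=\sum_{r=0}^2\omega^rY(z^r),\qquad V=\sum_{r=0}^2\omega^rN(z^r),\qquad N_\bullet=\frac13\sum_{r=0}^2N(z^r).
\]
Since the copies are independent and $1+\omega+\omega^2=0$,
\begin{equation}\label{eq.cumulants}
\langle|W|^2\rangle_\theta=3\Var_\theta(Y),\qquad\langle W^3\rangle_\theta=3\kappa_{3,\theta}(Y).
\end{equation}
As $|W|\le Cn^2$, the event $\G^c$ contributes $O(1/n)$ to both means by \eqref{eq.good}.

On $\G$, permute the three copies cyclically on each cluster $A$, by a shift which may depend on $A$. We record this shift as a cube root of unity $\xi_A$. The operation preserves $\D$, $\G$ and $N_\bullet$. It keeps all three copies in $\B_\delta$, because $|\D|\le\delta n$. No edge joins two clusters, so $O_{ql}(z^r)-O_{ql}(z^*)$ is a sum of separate contributions of the clusters. In particular $\sum_rO_{ql}(z^r)$ is preserved.

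The statistic $M_{ql}$ is not additive over clusters. It has the form $B(N,N)$ plus a linear function of $N$, with $B$ a real symmetric bilinear form. From $N(z^r)=N_\bullet+\frac13(\omega^{-r}V+\omega^r\overline V)$ we get
\begin{align*}
\sum_rB(N(z^r),N(z^r))&=3B(N_\bullet,N_\bullet)+\tfrac23B(V,\overline V),\\
\sum_r\omega^rB(N(z^r),N(z^r))&=2B(N_\bullet,V)+\tfrac13B(\overline V,\overline V).
\end{align*}
Fix an orbit of these rotations. On it, $V=\sum_A\xi_Av_A$ and $W=\sum_A\xi_Aw_A+O(\rho|V|^2)$, where $|v_A|\le C|A|$ and $|w_A|\le Cm(A)$. Define
\[
\Omega=(\Omega_0,\Omega_1)=\sum_A\xi_A\gamma_A,\qquad\gamma_A=n^{-1/2}(w_A,\,d\,v_A).
\]
Then $|\gamma_A|\le Cm(A)/\sqrt n$ and $\rho|V|^2=|\Omega_1|^2/d$. Hence
\begin{equation}\label{eq.omega}
W=\sqrt n\,\Omega_0+O(|\Omega|^2),\qquad\sum_A|\gamma_A|^2\le C\epsilon_n,\qquad\sum_A|\gamma_A|^3\le Cn^{-1/2}.
\end{equation}
The coefficient of $M_{ql}$ in $\L_c$ is $\log(1-\pi_{ql})=O(\rho)$. So on the orbit, the weight $\prod_r\mu_\theta(z^r)$ is proportional to $e^{\mathcal Q(\Omega_1)}$, where $\mathcal Q$ is a Hermitian form of norm at most $C$. The conditional mean of a function $\Phi$ given the orbit is therefore
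\begin{equation}\label{eq.orbit}
\E_\xi\bigl[\Phi\,e^{\mathcal Q(\Omega_1)}\bigr]\big/\E_\xi\bigl[e^{\mathcal Q(\Omega_1)}\bigr],
\end{equation}
where under $\E_\xi$ the $\xi_A$ are independent uniform cube roots of unity.

By Hoeffding's inequality, $\Omega$ has tails bounded by $C\exp(-cx^2/\epsilon_n)$. Taking $d_0$ large makes $\epsilon_n$ small, and then
\begin{equation}\label{eq.subg}
\E_\xi\bigl[|\Omega|^ke^{C|\Omega|^2}\bigr]\le C'\epsilon_n^{k/2}\qquad(0\le k\le6).
\end{equation}
The same bound holds for any independent centered $\xi_A$ in the unit disc. By Jensen's inequality, the denominator in \eqref{eq.orbit} is at least $c$. Hence the conditional mean of $|W|^2$ is at most $Cn\epsilon_n$, which proves the variance bound.

For the third cumulant, put $f(\Omega)=\Omega_0^3e^{\mathcal Q(\Omega_1)}$. By \eqref{eq.omega} and \eqref{eq.subg}, the numerator in \eqref{eq.orbit} for $\Phi=W^3$ is $n^{3/2}\E_\xi f(\Omega)+O(n)$. Replace the $\xi_A$ one at a time by independent variables uniform on the unit circle. Both laws satisfy $\E\xi=\E\xi^2=0$ and $|\xi|=1$, so they have the same real moments up to order two. The third derivatives of $f$ are bounded by $Ce^{C|\Omega|^2}$. By Taylor's formula and \eqref{eq.subg}, replacing $\xi_A$ changes the mean of $f$ by at most $C|\gamma_A|^3$.

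After all replacements, $\Omega$ has the same law as $e^{\mathrm i\phi}\Omega$ for every real $\phi$. Since $f(e^{\mathrm i\phi}\Omega)=e^{3\mathrm i\phi}f(\Omega)$, the mean of $f$ is then zero. Thus $|\E_\xi f(\Omega)|\le Cn^{-1/2}$ by \eqref{eq.omega}, and the conditional mean of $W^3$ is $O(n)$. Averaging over orbits and using \eqref{eq.cumulants} completes the proof. \qed

\section{Proof of Theorem~\ref{thm.small}}\label{app.c}

Here $d$ is bounded above and below, and we may assume that it converges. We work on $\Theta_{\gamma/2}$, where the coordinates $(\alpha,P)$, with $P=n\pi$, are uniformly Lipschitz equivalent to the natural ones. Let $r(\theta)$ be the distance from $\theta$ to the set of relabelings of $\theta^*$.

\paragraph{Statistics which identify the parameter.}
The \emph{type} of a vertex is the pair formed by its out-degree and in-degree, or its degree in the undirected model. Let $\mathcal K$ be the set of types of total degree less than $2Q$. For $k,k'\in\mathcal K$, count the vertices of type $k$. Count also the ordered pairs $(i,j)$ with $X_{ij}=1$ such that $i$ and $j$ have types $k$ and $k'$ once this edge is deleted. Let $nY$ be the vector of all these counts.

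Let $\varphi_\lambda$ be the product Poisson probability function with mean $\lambda$, restricted to $\mathcal K$. Let $\lambda_q=((P\alpha)_q,(P^t\alpha)_q)$, or $\lambda_q=(P\alpha)_q$ in the undirected model. By Poisson approximation, $\E_\theta Y=y(\theta)+O(1/n)$, where
\[
y(\theta)=\Bigl(\sum_q\alpha_q\varphi_{\lambda_q},\ \sum_{q,l}\alpha_q\alpha_lP_{ql}\,\varphi_{\lambda_q}\otimes\varphi_{\lambda_l}\Bigr).
\]
We argue by interpolation, in the spirit of \cite[Theorem 2.1]{CDP}. Polynomials of degree less than $2Q$ can take arbitrary values at $2Q$ distinct points. They can also take arbitrary values and gradients at $Q$ distinct points. Now $\varphi_\lambda(k)$ is the monomial $\lambda^k$ times a function of $\lambda$ and a function of $k$. So any $2Q$ distinct vectors $\varphi_\lambda$ are linearly independent. So are $Q$ distinct vectors $\varphi_\lambda$ together with their first partial derivatives in $\lambda$.

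By (A4), the first fact shows that $y(\theta)=y(\theta^*)$ only if $r(\theta)=0$. Indeed the first component of $y$ determines the pairs $(\alpha_q,\lambda_q)$, and the second then determines $P$. In the same way, the second fact shows that the differential of $y$ at $\theta^*$ is injective. Both conclusions also hold at the limit of $(\alpha^*,n\pi^*)$. By compactness,
\begin{equation}\label{eq.separation}
|y(\theta)-y(\theta^*)|\ge c_1r(\theta)\qquad\text{on }\Theta_{\gamma/2}.
\end{equation}

\paragraph{Tests.}
Changing one edge changes $nY$ by $O(1)$. Given $Z$, reveal the dyads one at a time. The resulting martingale for $nY$ has bounded increments, and its conditional variances sum to $O(n)$. Also, changing one label changes $\E_\theta[nY\mid Z]$ by $O(1)$. Bernstein's inequality for martingales and the bounded differences inequality give, for bounded $x\ge n^{-1/2}$,
\[
\P_\theta(|Y-y(\theta)|\ge x)\le Ce^{-cnx^2}.
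\]
Let $\mathcal A=\{|Y-y(\theta^*)|<c_1r(\theta)/2\}$. By \eqref{eq.separation}, for every fixed $C_1$,
\begin{equation}\label{eq.test}
\P\bigl(\L_2(\theta)\ge\L_2(\theta^*)-C_1\bigr)\le\P(\mathcal A^c)+e^{C_1}\P_\theta(\mathcal A)\le Ce^{-cnr(\theta)^2}.
\end{equation}

\paragraph{Reduction to a grid.}
Identity \eqref{eq.louis} also holds for the unrestricted sum. It gives $\nabla^2\L_2\ge-Cn\,\mathrm{Id}$ on $\Theta_{\gamma/2}$ for every $X$. Take a grid of mesh $n^{-1/2}$ in the natural coordinates. On a grid cube with center $\theta_0$, the function $\L_2(\theta)+Cn|\theta-\theta_0|^2$ is convex, so it is maximal at a corner. Hence some corner $\theta$ of the cube containing $\thh$ satisfies $\L_2(\theta)\ge\L_2(\theta^*)-C_1$, for a constant $C_1$. The number of grid points with $r(\theta)\le j/\sqrt n$ is bounded by a fixed polynomial in $j$. Summing \eqref{eq.test} shows that $\P(r(\thh)>x/\sqrt n)\to0$ as $x\to\infty$, uniformly for large $n$. \qed

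\section{Proof of Theorem~\ref{thm.ve}}\label{app.d}

\subsection{Localization}

Put
\[
w_i=1-\tat_{iz_i^*},\qquad r=|\tht-\theta^*|_\infty+|N(z^*)/n-\alpha^*|_\infty+n^{-1/2}.
\]

\begin{lem}\label{lem.local}
Let $\delta_1>0$. If $d$ exceeds a constant depending on $\delta_1$, then with $P^*$-probability tending to one there is a relabeling for which $\sum_iw_i\le\delta_1n$ and $r\le\delta_1$.
\end{lem}

\begin{proof}
The difference $\L_1(\tau,\pi)-\J(\tau,\theta)$ is a Kullback--Leibler divergence, so it is nonnegative. Also $\J(\tat,\tht)\ge\L_c(z^*,\theta^*)$. Hence the mean of $R(z,\widetilde\pi)$ under $\tat$ is at least $-Cn$. Fix a small $\kappa$. By Lemma~\ref{lem.global}, $\tat(\H(z,\widetilde\pi)\ge\kappa nd)\le C/(\kappa d)\le1/2$ for $d$ large. By Lemma~\ref{lem.ident}, some relabeling satisfies $|\widetilde\nu-\nu^*|_\infty\le C\sqrt\kappa$ and $\tat(\B_{C\kappa})\ge1/(2Q!)$. Under $\tat$, the variable $\|z-z^*\|_0$ has mean $\sum_iw_i$ and variance at most $n$. So $\sum_iw_i\le C\kappa n+O(\sqrt n)$. The bound on $\widetilde\alpha$ follows from \eqref{eq.mstep}.
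\end{proof}

We keep this relabeling. Let $\lambda_{iq}=L_{iq}+\log(\alpha^*_q/\alpha^*_{z^*_i})$. Then $p_{iq}\propto e^{\lambda_{iq}}$ is the law of $Z_i$ given $X$ and the other labels. Maximizing $\J$ in $\tau_i$ gives
\begin{equation}\label{eq.fixed}
\tat_{iq}\propto e^{\lambda_{iq}+\xi_{iq}},\qquad\xi_{iz^*_i}=0,\qquad|\xi_{iq}|\le s_i:=K\sum_{j\sim i}w_j+Krm_i,
\end{equation}
where $K$ is any sufficiently large constant. Indeed, replacing $\tht$ by $\theta^*$ in the log-odds costs $O(rm_i)$. Replacing each $\tat_j$ by the true label costs $O(\sum_{j\sim i}w_j)$ in the terms $X_{ij}\nu_{ql}$. In the terms $\log(1-\pi_{ql})$ it costs $O(\rho|N(\tat)-N(z^*)|+\rho)$, which is $O(dr)$ by \eqref{eq.mstep}.

Define
\[
u_i=\min\Bigl\{1,\sum_{q\ne z^*_i}e^{\lambda_{iq}+s_i}\Bigr\},\qquad
\Ss_k=\sum_{A\text{ connected},\ |A|=k}m(A)^2\prod_{i\in A}u_i.
\]
By \eqref{eq.fixed} and the mean value theorem,
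\begin{equation}\label{eq.envelope}
w_i\le u_i,\qquad|\tat_{iq}-p_{iq}|\le Cu_is_i.
\end{equation}

\begin{lem}\label{lem.sums}
For every $\varepsilon>0$ there is $d_1$ such that, if $d\ge d_1$, then with probability at least $1-\varepsilon$ we have $\Ss_k\le ne^{-k(D-\varepsilon)d}$ for $k=1,2,3$.
\end{lem}

\begin{proof}
We may assume $\varepsilon<D$. Take $a,\delta$ from Lemma~\ref{lem.chernoff} applied with $\varepsilon/4$ and $2K$. Put $\gamma=\min\{1,a/(2K)\}$ and $E=\{i:w_i>\gamma\}$. By Lemma~\ref{lem.local}, we may assume that $r\le\gamma$ and $|E|\le\delta n$.

For a connected set $A$ of size $k$, let $B$ be the union of $A$ and of all components of $E$ that meet $A$ or are adjacent to it. Then $B$ is connected and $|B|\le3\delta n$. Every vertex outside $B$ with a neighbor in $B$ has $w_j\le\gamma$. Consequently
\[
\sum_{i\in B}s_i\le2KX(B)+a\,m(B).
\]
Let $t(i,q)$ maximize $t\mapsto D_t(z^*_i,q)$. Since $\min(1,x)\le x^t$, we have $u_i\le Ce^{s_i}\sum_{q\ne z_i^*}e^{t(i,q)L_{iq}}$. For $i\in B\setminus A$ we have $1\le u_i/\gamma$. Therefore
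\[
m(A)^2\prod_{i\in A}u_i\le C_\varepsilon^{|B|}\,e^{2KX(B)+2am(B)}\prod_{i\in B}\sum_{q\ne z_i^*}e^{t(i,q)L_{iq}}.
\]
The right side does not involve $(\tat,\tht)$, and each $B$ arises from at most $2^{|B|}$ sets $A$. By Lemma~\ref{lem.chernoff} and \eqref{eq.cayley}, $\Ss_k$ is thus bounded by a variable of mean at most
\[
\sum_{s\ge k}n\,(C'_\varepsilon d)^se^{-(D-\varepsilon/4)ds}\le ne^{-k(D-\varepsilon/2)d}
\]
for $d_1$ large. Markov's inequality concludes the proof.
\end{proof}

\subsection{Cancellation of the first-order term}

Let $T'=(N_q,O_{ql})_{q,l}$. Let $g_{iq}=O(m_i)$ be the change in $T'(z^*)$ when the label of $i$ alone is set to $q$. Expanding edge by edge,
\[
T'(\tat)-T'(z^*)=\sum_{i,q}\tat_{iq}g_{iq}+O\Bigl(\sum_{i\sim j}w_iw_j\Bigr).
\]
By \eqref{eq.envelope}, this gives
\begin{equation}\label{eq.first}
T'(\tat)-T'(z^*)=G+O(\Ss_2+r\Ss_1),\qquad G=\sum_iG_i,\quad G_i=\sum_qp_{iq}g_{iq}.
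\end{equation}
Now $G_i=\E[T'(Z)\mid X,(Z_j)_{j\ne i}]-T'(Z)$, so \eqref{eq.stein} applies to each coordinate of $G$.

We have $|G_i|\le Cm_i(1-p_{iZ_i})$ and $1-p_{iZ_i}\le C\sum_{q\ne Z_i}e^{L_{iq}/2}$. Lemma~\ref{lem.chernoff} with $A=\{i\}$, together with the bound on the probability of atypical labels, gives
\[
\E|G_i|^2\le Ce^{-cd}+Cn^2e^{-2\sqrt n}\le Cd^{-8}.
\]
If $j\ne i$ is not adjacent to $i$, changing $Z_i$ leaves $g_{jq}$ unchanged and changes $p_{jq}$ by $O(\rho)$. Hence
\[
|G-G^{(i)}|\le C\Bigl(m_i+\sum_{j\sim i}m_j+\rho\sum_jm_j\Bigr),
\]
which has $L^2$ norm $O(d^2)$. So \eqref{eq.stein} gives $\E|G|^2\le Cn/d^2$.

Next, $|M_{ql}(\tat)-M_{ql}(z^*)|\le Cn|N(\tat)-N(z^*)|+C\sum_iw_i$. With probability tending to one, $N_q(z^*)$, $O_{ql}(z^*)$ and $M_{ql}(z^*)$ are of orders $n$, $nd$ and $n^2$. By \eqref{eq.mstep} and \eqref{eq.first},
\[
|\tht-\thc|_\infty\le\frac Cn\bigl(|G|+\Ss_2+r\Ss_1\bigr).
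\]
With probability at least $1-\varepsilon/2$, we have both $|G|\le C_\varepsilon\sqrt n/d$ and, by \eqref{eq.oracle}, $r\le|\tht-\thc|_\infty+C_\varepsilon n^{-1/2}$. Assume without loss of generality that $\varepsilon<D$, and apply Lemma~\ref{lem.sums} with $\varepsilon/4$. For $d_1$ large we have $C\Ss_1/n\le1/(2d)$, so the term containing $|\tht-\thc|_\infty$ on the right can be absorbed. This leaves
\[
|\tht-\thc|_\infty\le Ce^{-(2D-\varepsilon/2)d}+C_\varepsilon n^{-1/2}/d.
\]
A further increase of $d_1$ gives the theorem. \qed

\section{Proof of Theorem~\ref{thm.sharp}}\label{app.e}

We keep the notation of Appendix~\ref{app.d} and take $\beta\le1/2$. Here $d=O(\log n)$, so $\rho\le r$. Code the true labels by $\sigma_i=\pm1$, and put
\[
x_i=\tat_{i1}-\tat_{i2},\qquad y_i=x_i-\sigma_i,\qquad k_i=\sum_{j\sim i}\sigma_j.
\]
We study $Y=O_{11}+O_{22}-O_{12}$, for which
\begin{equation}\label{eq.Y}
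Y(\tat)-Y(z^*)=\sum_ik_iy_i+\sum_{\text{edges }ij}y_iy_j.
\end{equation}
By \eqref{eq.mstep}, $O_{ql}(\tat)=\pi^*_{ql}M_{ql}(z^*)+O(ndr)$. Therefore
\begin{equation}\label{eq.upper}
|Y(\tat)-Y(z^*)|\le Cndr+O_\P(\sqrt{nd}).
\end{equation}
We shall show that the left side is at least of order $ne^{-2Dd}$, up to terms that can be absorbed.

\subsection{Expansion to second order}

Let $f_i(x)=\tanh(\beta k_i+x)-\sigma_i$. The argument leading to \eqref{eq.fixed} gives
\[
y_i=f_i\Bigl(\beta\sum_{j\sim i}y_j+\xi_i\Bigr),\qquad|\xi_i|\le Crm_i.
\]
It also gives $\lambda_{iq}=-2\beta\sigma_ik_i+O(rm_i)$ for $q\ne z^*_i$. We have $|y_j|=2w_j\le2u_j$ and
\[
|f_i''|\le2|f_i'|\le4|f_i|,\qquad |f_i(x)|\le2\min\{1,e^{-2\beta\sigma_ik_i+2|x|}\}.
\]
For $K$ large, it follows that $f_i$, $f_i'$ and $f_i''$ are $O(u_i)$ on the interval $|x|\le2\beta+2\beta\sum_{j\sim i}w_j+|\xi_i|$. Bounding second differences of $f_i$, we obtain
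\begin{equation}\label{eq.additive}
y_i=f_i(0)+\sum_{j\sim i}\bigl[f_i(\beta y_j)-f_i(0)\bigr]+O\Bigl(u_i\sum_{\substack{j,l\sim i\\ j\ne l}}u_ju_l+ru_im_i\Bigr).
\end{equation}

For an edge $ij$, let $(y_{ij},y_{ji})$ be the solution of
\[
y_{ij}=f_i(\beta y_{ji}),\qquad y_{ji}=f_j(\beta y_{ij}).
\]
It is unique, since $|f_i'|\le1$ and $\beta\le1/2$. Let $v_{ij}=r(m_i+m_j)+\sum_lu_l$, where $l$ ranges over the vertices outside $\{i,j\}$ that are adjacent to $i$ or $j$. Then $|y_i-f_i(\beta y_j)|\le Cu_iv_{ij}$, and likewise with $i$ and $j$ exchanged. By contraction, $|y_i-y_{ij}|+|y_j-y_{ji}|\le Cv_{ij}$. Inserting this in the equations and using $f_i'=O(u_i)$ improves it to $|y_i-y_{ij}|\le Cu_iv_{ij}$, and likewise for $j$. Hence
\[
|f_i(\beta y_j)-y_{ij}|+|y_iy_j-y_{ij}y_{ji}|\le Cu_iu_jv_{ij}.
\]
Together with \eqref{eq.Y} and \eqref{eq.additive}, this gives
\begin{equation}\label{eq.second}
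Y(\tat)-Y(z^*)=\Xi+O(\Ss_3+r\Ss_2+r\Ss_1),\qquad\Xi=\sum_ik_if_i(0)+\sum_{\text{edges }ij}\Phi_{ij},
\end{equation}
where
\[
\Phi_{ij}=k_i\bigl(y_{ij}-f_i(0)\bigr)+k_j\bigl(y_{ji}-f_j(0)\bigr)+y_{ij}y_{ji}.
\]

The term $\Phi_{ij}$ is $O(m_i+m_j)$ and depends only on $(\sigma_i,\sigma_j,k_i,k_j)$. Use the representation of $X$ from Step 2 of the proof of Theorem~\ref{thm.mle}. Resampling one label changes $\Xi$ by $O(d^3)$ in $L^2$. Resampling one $V_{ij}$ has an effect with probability $O(\rho)$, and that effect is $O(d^2)$ in $L^2$. By the Efron--Stein inequality, $\Var\Xi\le Cnd^6$.

\subsection{The mean of the second-order term}

Since $\P(k_i=k\mid\sigma_i=1)=e^{2\beta k}\,\P(k_i=k\mid\sigma_i=-1)$, we have $\E[\sigma_i\mid k_i]=\tanh(\beta k_i)$. So the first sum in $\Xi$ is centered.

Condition on $X_{ij}=1$, and write $s=\sigma_i$, $s'=\sigma_j$, $k=k_i-s'$ and $l=k_j-s$. Given $(s,s')$, the pair $(k,l)$ is a sum of $n-2$ independent vectors, each nonzero with probability $O(\rho)$. By Poisson approximation, the law of $(s,s',k,l)$ is within $O(d^2/n)$ in total variation of
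\begin{equation}\label{eq.skellam}
\frac{e^{\beta\mathcal E(s,s')}p(k)p(l)}{4\cosh\beta},\qquad\mathcal E(s,s')=ss'+ks+ls',\qquad p(k)=e^{-d\cosh\beta}\,\mathsf I_{|k|}(d).
\end{equation}
Here $\mathsf I_k$ is the modified Bessel function, and $e^{\beta sk}p(k)$ is the law of a difference of independent Poisson variables with means $de^{\pm\beta s}/2$. By the Cauchy--Schwarz inequality, this approximation changes the mean of $\Phi_{ij}$ by $O(d^2/\sqrt n)$.

Under \eqref{eq.skellam}, $f_i(0)=\tanh(\beta(k+s'))-s$ is centered given $(k,l,s')$. So $k_if_i(0)$ is centered, and so is $k_jf_j(0)$. The rest of $\Phi_{ij}$ equals $\mathcal E(x,x')-\mathcal E(s,s')$, where $x=s+y_{ij}$ and $x'=s'+y_{ji}$. These two numbers solve
\begin{equation}\label{eq.twosite}
x=\tanh(h+\beta x'),\qquad x'=\tanh(h'+\beta x),\qquad h=\beta k,\quad h'=\beta l,
\end{equation}
and so depend only on $(k,l)$. The expected number of edges is $\binom n2\rho\cosh\beta$. We conclude that
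\begin{equation}\label{eq.mean}
\Xi=\frac{(n-1)d}8\sum_{k,l\in\mathbb Z}p(k)p(l)\,b(k,l)+O_\P(d^3\sqrt n),
\end{equation}
where
\[
b(k,l)=\sum_{s,s'=\pm1}e^{\beta\mathcal E(s,s')}\bigl[\mathcal E(x,x')-\mathcal E(s,s')\bigr].
\]

\begin{lem}\label{lem.positive}
For all small enough $\beta>0$, the series $\sum_{k,l}b(k,l)$ converges absolutely and its sum is positive.
\end{lem}

\begin{proof}
Treat $(\beta,h,h')$ as independent variables, and put $a=\tanh h$ and $a'=\tanh h'$. Let
\[
\mathcal Z=\sum_{s,s'}e^{\beta ss'+hs+h's'}=4\cosh h\cosh h'\,(\cosh\beta+aa'\sinh\beta).
\]
With $(x,x')$ solving the two equations in \eqref{eq.twosite}, let
\[
F=\log\bigl(2\cosh(h+\beta x')\bigr)+\log\bigl(2\cosh(h'+\beta x)\bigr)-\beta xx'.
\]
This expression is stationary in $(x,x')$. Its derivatives in $\beta$, $h$ and $h'$ are therefore $xx'$, $x$ and $x'$. With $g=\log\mathcal Z-F$, it follows that
\begin{equation}\label{eq.b}
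b(k,l)=-\beta^{-1}\mathcal Z\,(\beta\partial_\beta+h\partial_h+h'\partial_{h'})g.
\end{equation}
In terms of $(\beta,a,a')$, we have $x=(a+\tanh\beta x')/(1+a\tanh\beta x')$, symmetrically for $x'$, and
\[
g=\log\frac{\cosh\beta+aa'\sinh\beta}{(\cosh\beta x'+a\sinh\beta x')(\cosh\beta x+a'\sinh\beta x)}+\beta xx'.
\]
By the implicit function theorem, $g$ is smooth on a neighborhood of $\{0\}\times[-1,1]^2$. If $a=\pm1$, then $x=a$ and $g=0$; the same holds for $a'=\pm1$. Also $g=0$ at $\beta=0$. From $x=a+\beta a'(1-a^2)+O(\beta^2)$ we get
\[
\partial_\beta g=aa'+\beta(1-a^2a'^2)-xx'+O(\beta^2)=\beta(1-a^2)(1-a'^2)+O(\beta^2).
\]
Hence $g=\beta^2(1-a^2)(1-a'^2)\chi(\beta,a,a')$, where $\chi$ is smooth and $\chi(0,\cdot,\cdot)=1/2$. Substituting in \eqref{eq.b} gives, uniformly in $(k,l)$,
\[
b(k,l)=4\beta\sech h\,\sech h'\,\bigl[h\tanh h+h'\tanh h'-1+O\bigl(\beta(1+|h|+|h'|)\bigr)\bigr].
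\]
This proves absolute convergence. Integration by parts gives $\int_{\mathbb R}h\tanh h\sech h\,dh=\int_{\mathbb R}\sech h\,dh$. Recognizing a Riemann sum of mesh $\beta$, we obtain
\[
\lim_{\beta\to0}\ \beta\sum_{k,l}b(k,l)=4\Bigl(\int_{\mathbb R}\sech h\,dh\Bigr)^2>0.\qedhere
\]
\end{proof}

\subsection{Conclusion}

Fix $\beta$ as in Lemma~\ref{lem.positive}. We have $p(k)\le p(0)$ for all $k$. As $d\to\infty$, $p(k)/p(0)\to1$ for each $k$, and $d\,p(0)^2e^{2Dd}$ tends to a positive constant. By dominated convergence, the main term in \eqref{eq.mean} is at least $cne^{-2Dd}$ for $d\ge d_1$.

The hypothesis $\limsup Dd/\log n<1/4$ gives $d^3\sqrt n=o(ne^{-2Dd})$. By Lemma~\ref{lem.sums}, for $d_1$ large and with probability at least $1-\varepsilon/2$, we have $\Ss_3\le ne^{-5Dd/2}$ and $\Ss_1+\Ss_2\le n$. Comparing \eqref{eq.upper}, \eqref{eq.second} and \eqref{eq.mean} yields $cne^{-2Dd}\le Cndr$. Finally,
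\[
r-|\tht-\theta^*|_\infty=O_\P(n^{-1/2})=o_\P(d^{-1}e^{-2Dd}).
\]
This proves the bound for the relabeling of Lemma~\ref{lem.local}. It holds for the other relabeling as well, because $\theta^*$ is invariant under the exchange of the two classes. \qed

\end{document}
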